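\documentclass[prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\EW}[1]{\langle{#1}\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SSS}[2]{\mathbf{S}_{#1}\!\cdot\mathbf{S}_{#2}}

\begin{document}

\title{Dilution and disorder in long-range quantum spin systems
without decoupling approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spontaneous magnetization of a diluted quantum Heisenberg ferromagnet
with exchange integrals $R^{-3-\sigma}$ is studied for arbitrary spin.
Ordered supercells, disordered supercells and independent site dilution
are treated together. No Green's function is decoupled, and the errors
are bounded by means of the Lee--Yang theorem. The results are:
(i) for $0<\sigma\le1$, which includes the $R^{-4}$ law, the exact
magnetization follows at every temperature from a self-consistent
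equation for the system of range $L$, with error $O(L^{-1/10})$;
(ii) for small $\sigma$ the transition lies at an explicit temperature
$T^*$, up to a relative error $O(\sigma^3|\ln\sigma|^3)$, in the sense
that the system is ferromagnetic below it and the magnetization is
smaller than any power of $\sigma$ above it;
(iii) in this regime positional disorder strictly raises the Curie
temperature of the $\{2\times2\times2\}$ structure, and the variance of
the local exchange sum enters $T^*$ with the sign opposite to that given
by the Tyablikov approximation.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Introduction}

In diluted magnetic semiconductors a small fraction of the lattice sites
carries localized spins. These spins are quantum mechanical, their
positions are random, and their exchange interaction reaches over many
lattice constants. A calculation of the Curie temperature $T_c$ has to
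deal with the three features together. It is not clear in advance whether
the randomness favors the ferromagnetic state or hinders it.

Tang and Nolting\cite{Tang06} separated disorder from dilution by placing
one magnetic ion in each supercell, at either a fixed or a random site.
They used the Tyablikov decoupling with a common magnetization for all
ions, and averaged over the exchange integrals in augmented space. They
found that disorder changes $T_c$ only slightly. For the $R^{-4}$
interaction it lowered $T_c$ in the $\{1\times1\times2\}$ and
$\{2\times2\times1\}$ structures and raised it in the
$\{2\times2\times2\}$ structure. They attributed these changes to the
dispersion of the exchange integrals. Other treatments use the decoupled
Green's function of finite samples\cite{Hilbert04}, a site-dependent
decoupling\cite{Bouzerar05}, the pair approximation\cite{Szalowski14},
classical simulations\cite{Priour05} or percolation
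arguments\cite{Korenblit78}. None of them bounds its error for quantum
spins, so the sign of a small effect remains uncertain.

Rigorous results are scarce, because reflection positivity does not apply
to the quantum ferromagnet\cite{DLS78}. Low-temperature order and Bloch's
law were proved only recently, for translation-invariant interactions of
finite range\cite{OpenAI26}. Those proofs do not locate $T_c$. For
classical spins, order is known in certain random
environments\cite{Dario23}, and mean-field theory is known to become
accurate for slowly decaying interactions on a perfect
lattice\cite{Biskup06}. We know of no controlled evaluation of the
disorder shift of the transition in a three-dimensional quantum
Heisenberg ferromagnet.

In this article we replace the decoupling by a scheme with a proved error
bound. Bonds shorter than $L$ are kept exactly and the others act as a
molecular field. This splitting goes back to Lebowitz and
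Penrose\cite{LP66}, and the interpolation that we use comes from
mean-field spin glass theory\cite{Guerra01}. The main point is that the
Lee--Yang theorem controls the thermal fluctuations, the configurational
fluctuations and the limit of zero field. Its use for correlations in a
field and for moment inequalities is due to
Refs.~\onlinecite{LP74,Newman75}.

Section \ref{sec:Model} introduces the model and derives the scheme.
Section \ref{sec:Studies} applies it to slowly decaying exchange and
compares the outcome with the Tyablikov approximation. Section
\ref{sec:Summary} gives a summary and lists what remains open. Three
technical proofs are collected in the Appendix.

\section{The model}
\label{sec:Model}

The simple cubic lattice is divided into supercells of
$v=l_1l_2l_3$ sites. The variable $n_i$ equals 1 if site $i$ carries a
magnetic ion and 0 otherwise. The occupation patterns of different
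supercells are independent and identically distributed, with mean
concentration $x>0$. We write $\E$ for the configurational average.
Three cases are of special interest:
(a) the \textit{ordered} case, with one ion at a fixed site of each
supercell;
(b) the \textit{disordered} case, with one ion at a uniformly chosen site
of each supercell;
(c) \textit{independent dilution}, where $v=1$ and a site is occupied with
probability $x$.

With the conventions of Ref.~\onlinecite{Tang06}, the Hamiltonian is
\begin{equation}
H=-\sum_{i\ne j}J_{ij}n_in_j\,\SSS{i}{j}-h\sum_i n_iS_i^z\;,
\end{equation}
where $J_{ij}=|\mathbf r_i-\mathbf r_j|^{-3-\sigma}$, $J_{ii}=0$ and
$0<\sigma\le1$. The power law of that reference is $\sigma=1$. We set
$\hbar$, $k_B$, the lattice constant and the nearest-neighbor integral
equal to one, and put $\beta=1/T$ and $\hat J=\sum_jJ_{ij}$. For $N$
lattice sites, define
\begin{equation}
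p(h)=\lim_{N\to\infty}\frac{\E\ln\Tr e^{-\beta H}}{\beta N}\;,
\qquad M=p'(0+)\;.
\end{equation}
Since $\hat J<\infty$, the limit exists and is the same for free and
periodic boundaries. The quantity $M$ is the spontaneous magnetization
per lattice site, and $T_c=\sup\{T:M>0\}$. The letters $A$ and $c$ denote
positive constants whose values may change from line to line.

Let $p_L$ be the function $p$ for the system in which all bonds longer
than $L\ge1$ are removed. Let $\mu_L=p_L'$ be its magnetization curve, and
let
\begin{equation}
g=\sum_{j:\,|\mathbf r_i-\mathbf r_j|>L}J_{ij}\;\ge\; cL^{-\sigma}
\end{equation}
be the strength of the removed tail. Denote by $m_L$ the positive
solution of
\begin{equation}
\label{eq:sc}
m=\mu_L(2gm)\;,
\end{equation}
with $m_L=0$ if there is none.

\medskip
\noindent\textbf{Result 1.}
\textit{For every spin $S$, every $0<\sigma\le1$, every $T>0$ and every
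$L\ge1$,}
\begin{equation}
\label{eq:main}
|M-m_L|\le A\,B^2L^{-1/10}\;,\qquad B=1+T+\hat J\;,
\end{equation}
\textit{where $A$ depends only on $S$ and the supercell.}
\medskip

The derivation has three steps.

First, we show that the tail acts as a molecular field when $h>0$. Take a
torus made of whole supercells and multiply the bonds longer than $L$ by
$t\in[0,1]$. Put $U(t,h)=(\beta N)^{-1}\E\ln\Tr e^{-\beta H}$ and
$f_i=n_i\EW{S_i^z}$. Then $\partial_hU=N^{-1}\sum_i\E f_i$ and
\begin{equation}
\label{eq:dU}
\partial_tU=\frac1N\sum_{|\mathbf r_i-\mathbf r_j|>L}
J_{ij}\,\E\left[n_in_j\EW{\SSS{i}{j}}\right]\;.
\end{equation}
The thermal and configurational fluctuations obey
\begin{subequations}
\label{eq:cov}
\begin{gather}
\sum_j\left|\EW{\SSS{i}{j}}-\EW{S_i^z}\EW{S_j^z}\right|
\le S\Bigl(1+\frac{3T}{h}\Bigr)\;,\label{eq:cova}\\
\frac1N\sum_{i,j}|\operatorname{Cov}(f_i,f_j)|
\le v^2\Bigl(S+\frac{16S^2\hat J}{h}\Bigr)^2\;,\label{eq:covb}
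\end{gather}
\end{subequations}
as proved in Appendix~\ref{app:LY}. Every bond in Eq.~\eqref{eq:dU} is at
most $L^{-3-\sigma}$, so these bounds allow us to replace the bracket by
$\E f_i\,\E f_j$.

The function $\E f_j$ has the period of the supercell. Shifting the tail
of $J$ by a vector within one supercell changes it by at most
$AL^{-1-\sigma}$ in the $\ell^1$ norm. Within this error $\E f_j$ may
therefore be replaced by its cell average. For all fields not smaller
than a given $h\in(0,1]$ we obtain
\begin{equation}
\label{eq:HJ}
\begin{gathered}
|\partial_tU-g(\partial_hU)^2|\le\epsilon(L,h)\;,\\
\epsilon(L,h)=A\left(L^{-1-\sigma}+B^2h^{-2}L^{-3-\sigma}\right)\;.
\end{gathered}
\end{equation}
Here $g$ is the tail sum on the torus, which converges as $N\to\infty$.

Along the line $h_t=h+2g(1-t)m$, with $m\ge0$ fixed,
Eq.~\eqref{eq:HJ} gives $dU/dt\ge-gm^2-\epsilon$. Hence
\[
U(1,h)\ge U(0,h+2gm)-gm^2-\epsilon\;.
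\]
For the opposite bound, solve $\dot h_t=-2gm_t$ backwards from $h_1=h$,
with $m_t=\partial_hU(t,h_t)\ge0$. Then $h_t\ge h$ and
$dU/dt\le-gm_t^2+\epsilon$. With $\bar m=\int_0^1m_t\,dt$ and
$\int_0^1 m_t^2\,dt\ge\bar m^2$, it follows that
\[
U(1,h)\le U(0,h+2g\bar m)-g\bar m^2+\epsilon\;.
\]
In the limit $N\to\infty$ we have shown
\begin{equation}
\label{eq:HL}
\begin{gathered}
|p(h)-P_L(h)|\le\epsilon(L,h)\;,\\
P_L(h)=\max_{0\le m\le S}\left[p_L(h+2gm)-gm^2\right]\;.
\end{gathered}
\end{equation}

Second, we bound the field dependence of the maximizer. In a finite
system the partition function is even in the uniform field $b$, is of
exponential type, and has only imaginary zeros\cite{Asano70,Suzuki71}.
The averaged magnetization thus has the form
\begin{equation}
\label{eq:rep}
\mu(b)=\int\frac{b}{b^2+s^2}\,d\rho(s)\;,\qquad\rho\ge0\;.
\end{equation}
Let $u$ be the mean of $b^2/(b^2+s^2)$ in the probability measure
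proportional to $d\rho/(b^2+s^2)$. Then $b\mu'/\mu=1-2u$. For $k\ge1$,
Jensen's inequality gives
\[
\mu(kb)\ge\frac{k\,\mu(b)}{1+k^2u}\;.
\]
Choose $k=2S/\mu(b)$ and use $\mu(kb)\le S$. This yields $u\ge k^{-2}$,
that is,
\begin{equation}
\label{eq:conc}
0\le\frac{b\,\mu'(b)}{\mu(b)}\le1-\frac{\mu(b)^2}{2S^2}\;.
\end{equation}
By Vitali's theorem $\mu_L$ is analytic for $b>0$ and inherits this
inequality. It is positive, because $\mu_L(b)/b$ does not increase and
$\mu_L(\infty)=xS$.

The ratio $\mu_L(b)/b$ is therefore strictly decreasing, while
$(b-h)/2gb$ is increasing. So the equation $m=\mu_L(h+2gm)$ has exactly
one solution $m(h)$ for each $h>0$. This solution is the maximizer in
Eq.~\eqref{eq:HL}. It equals $P_L'(h)$ and decreases to $m_L$ as $h\to0$.
At $b=h+2gm$, Eq.~\eqref{eq:conc} gives
$2g\mu_L'\le1-m^2/2S^2$. Hence
\[
m'=\frac{\mu_L'}{1-2g\mu_L'}\le\frac{S^2}{gm^2}\;.
\]
This plays the role of the differential inequalities known for the Ising
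model\cite{ABF87}. Integration gives
\begin{equation}
\label{eq:third}
0\le m(h)-m_L\le(3S^2h/g)^{1/3}\;.
\end{equation}

Third, we remove the field. The slope $\Sigma(h)=[p(2h)-p(h)]/h$ tends to
$M$ as $h\to0$. By Eqs.~\eqref{eq:HL} and \eqref{eq:third},
\begin{equation}
\label{eq:slope}
|\Sigma(h)-m_L|\le(6S^2h/g)^{1/3}+2\epsilon(L,h)/h\;.
\end{equation}
Take $h=L^{-(9+4\sigma)/10}$. The right side then contains only the powers
$L^{-(3-2\sigma)/10}$ and $L^{-(1+6\sigma)/10}$, so it is at most
$AB^2L^{-1/10}$. The same bound holds for the range $2L$ at the same $h$.
Therefore
\[
|m_L-m_{2L}|\le AB^2L^{-1/10}\;.
\]
By Eq.~\eqref{eq:slope}, the sequence $m_L,m_{2L},m_{4L},\dots$ converges
to $M$. Summing its differences proves Eq.~\eqref{eq:main}.

Result 1 is an exact criterion: the system is ferromagnetic if and only
if $m_L$ exceeds the right side of Eq.~\eqref{eq:main} for some $L$. It
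also reduces the problem to finite clusters, because cutting the lattice
into cubes of side $R$ changes $p_L$ by at most $A\hat JL/R$.

\section{Analytical Studies}
\label{sec:Studies}

The scheme can be evaluated in closed form when the exchange decays
slowly. In this section $\sigma$ is small, and constants may depend on $S$
and on the occupation law. Put $C=S(S+1)/3$ and $K_{ij}=2J_{ij}$. The
local exchange sum is $z_i=\sum_jK_{ij}n_j$. A bar denotes the average
over ions, $\bar F=\lim(xN)^{-1}\sum_i\E[n_iF_i]$. Besides $\bar z$ we
need
\begin{equation}
\Delta^2=\overline{z^2}-\bar z^2\;,\qquad
Q=\overline{\textstyle\sum_jK_{ij}^2n_j}\;.
\end{equation}
As $\sigma\to0$ we have $\hat J=4\pi/\sigma+O(1)$ and
$\bar z=2x\hat J+O(1)$, while $\Delta$ and $Q$ stay bounded. Define
\begin{equation}
\label{eq:Tstar}
T^*=C\bar z+\frac{C\Delta^2-(C+\frac14)Q}{\bar z}\;.
\end{equation}

\medskip
\noindent\textbf{Result 2.}
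\textit{For every $k\ge2$ there are $A$ and $c$ such that the following
holds for small $\sigma$ and $T^*/2\le T\le2T^*$, with
$\eta=A\sigma^2|\ln\sigma|^3$:}
\begin{subequations}
\label{eq:window}
\begin{align}
M&\ge c\,(1-T/T^*)^{1/2}&&\text{if }T\le T^*-\eta\;,\label{eq:wa}\\
M&\le\sigma^k&&\text{if }T\ge T^*+\eta\;.\label{eq:wb}
\end{align}
\end{subequations}
\textit{In particular, $T_c\ge T^*-\eta$.}
\medskip

To derive this, choose $L=\sigma^{-10(k+3)}$. Since $B=O(1/\sigma)$,
Result 1 gives $|M-m_L|\le\sigma^k$ for small $\sigma$. The retained bonds
are weak, with total strength
\begin{equation}
\label{eq:w}
w=\beta\sum_{j:\,|\mathbf r_i-\mathbf r_j|\le L}J_{ij}
=O(\sigma|\ln\sigma|)\;.
\end{equation}

We use the convergence of the high-temperature cluster
expansion\cite{Park82}. There is a $w_0(S)>0$ such that
$N^{-1}\ln\Tr e^{-\beta H}$ is analytic and bounded, uniformly in the
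volume, for complex couplings and fields with
$\beta\sup_i(\sum_j|J_{ij}|+|h|)<w_0$. Cauchy's estimates then control the
Taylor remainders. For $\beta b\le w_0/4$,
\begin{equation}
\label{eq:mu}
\mu_L(b)=\chi_Lb\left[1+O(\beta^2b^2)\right]\;,
\end{equation}
and $\chi_L$ is given by its second-order series with relative error
$O(w^3)$.

The coefficients of this series are standard\cite{Rushbrooke58}. In zero
field $\EW{(S_i^z)^2}=C$. For two different ions, to second order,
\begin{align*}
\EW{S_i^zS_j^z}={}&\beta C^2K_{ij}-\tfrac14\beta^2C^2K_{ij}^2\\
&+\beta^2C^3\sum_lK_{il}n_lK_{lj}\;.
\end{align*}
The second term comes from the normalized trace $-3C^2/2$ of
$(\SSS{i}{j})^3$. Summing over $j$, averaging and inverting, we find
\begin{align}
\frac{x\beta C}{\chi_L}={}&1-\beta C\bar z_L
-\beta^2C\left[C\Delta_L^2-(C+\tfrac14)Q_L\right]\nonumber\\
&+O(w^3)\;,
\end{align}
where the index $L$ refers to the retained bonds. The differences
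$\bar z-\bar z_L-2gx$, $\Delta^2-\Delta_L^2$ and $Q-Q_L$ are all
$O(1/L)$. Comparison with Eq.~\eqref{eq:Tstar} gives
\begin{equation}
\label{eq:crit}
2g\chi_L-1=\frac{T^*-T}{T}\,[1+O(w)]+O(w^3)\;.
\end{equation}

For $T\ge T^*+\eta$ this is negative. Since $\mu_L(b)\le\chi_Lb$, we have
$m_L=0$, and Eq.~\eqref{eq:wb} follows.

For $T\le T^*-\eta$ it exceeds $c(1-T/T^*)$, so Eq.~\eqref{eq:sc} has a
positive solution. Because $\beta g=O(1)$, Eq.~\eqref{eq:mu} shows that
$m_L^2\ge c(1-T/T^*)$. Thus $m_L\ge c\sigma^{3/2}$, which dominates the
error $\sigma^k$. This proves Eq.~\eqref{eq:wa}.

Equation \eqref{eq:wb} makes the magnetization negligible but does not
make it zero. A strict upper bound is proved in Appendix~\ref{app:cavity}.

\medskip
\noindent\textbf{Result 3.}
\textit{Let $z_{\max}$ be the supremum of $z_i$ over all ions and all
admissible configurations. For small $\sigma$,}
\begin{equation}
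\label{eq:upper}
T_c\le Cz_{\max}+A\sigma|\ln\sigma|^2\;.
\end{equation}
\medskip

In the ordered case $z_{\max}=\bar z$. Results 2 and 3 then give
\[
T_c^{\rm ord}=C\bar z^{\rm ord}+O(\sigma|\ln\sigma|^2)\;.
\]

Dilution enters at the leading order,
$T^*\simeq8\pi S(S+1)x/3\sigma$, and the arrangement of the ions enters
only at relative order $\sigma$. This confirms, for the exact model at
small $\sigma$, that dilution is the more important
effect\cite{Tang06}. The disorder shift has a finite limit,
\begin{equation}
\label{eq:shift}
T^{*\,\rm dis}-T^{*\,\rm ord}\to\tfrac23S(S+1)\,D\;,
\end{equation}
where $D=\lim_{\sigma\to0}(\bar z^{\rm dis}-\bar z^{\rm ord})/2$.

In the disordered case the other sites of an ion's own supercell are
empty, and every remaining site is occupied with probability $x=1/v$.
Hence
\begin{equation}
\bar z^{\rm dis}=2x\Bigl(\hat J-\frac1v\sum_{i,j\in\rm cell}J_{ij}\Bigr)\;.
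\end{equation}
For an ordered cubic supercell of side $l$, scaling gives
\[
\bar z^{\rm ord}=2l^{-3-\sigma}\hat J=2x(\hat J-4\pi\ln l)+O(\sigma)\;.
\]
For the other two structures let $\hat J_1$ and $\hat J_2$ be the limits
of the Fourier transform of $J$ at $(0,0,\pi)$ and $(\pi,\pi,0)$.
Projection on the superlattice yields
\begin{subequations}
\begin{align}
D_{112}&=-\tfrac12(\hat J_1+1)\approx-0.61\;,\\
D_{221}&=-\tfrac14(2\hat J_1+\hat J_2+2+2^{-3/2})\approx-0.19\;,\\
D_{222}&=\tfrac18(4\pi\ln2-3-3\cdot2^{-3/2}-3^{-3/2})\nonumber\\
&\approx+0.56\;.
\end{align}
\end{subequations}
The two lattice sums are evaluated plane by plane. The central plane has
$\sum R^{-3}=9.034$. By Poisson summation, a plane at height $n$
contributes $(2\pi/|n|)\sum_{\mathbf G}e^{-|\mathbf q+\mathbf G||n|}$ times
its phase factor, where $\mathbf q$ is the in-plane wave vector and
$\mathbf G\in2\pi\mathbb Z^2$. This gives
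\begin{align*}
\hat J_1&\approx9.034-4\pi\ln2-0.101\approx0.22\;,\\
\hat J_2&\approx(2^{-1/2}-1)\,9.034+0.600\approx-2.05\;.
\end{align*}

The three signs agree with those found at $\sigma=1$ in
Ref.~\onlinecite{Tang06}. In the present regime they are fixed by the mean
exchange sum and not by its dispersion. For the $\{2\times2\times2\}$
structure, Results 2 and 3 prove a strict inequality between the true
Curie temperatures:
\begin{equation}
\liminf_{\sigma\to0}\left(T_c^{\rm dis}-T_c^{\rm ord}\right)
\ge\tfrac23S(S+1)D_{222}>0\;.
\end{equation}
Independent dilution has $\bar z=2x\hat J$. It obeys the same inequality,
with $D=\frac{4\pi}3x\ln(1/x)$, when compared with the ordered cubic
structure of concentration $x=l^{-3}$. For the two noncubic supercells the
effect is reversed. Midway between the two values of $T^*$ the ordered
system has $M\ge c\sqrt\sigma$, while the disordered one has
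$M\le\sigma^k$.

The dispersion appears at the next order, and there the decoupling fails.
The Tyablikov temperature of Ref.~\onlinecite{Tang06} is
$T_{\rm Ty}=C/\overline{G_{ii}}$, where $G$ is the inverse of the matrix
$z_i\delta_{ij}-K_{ij}$ on the ions. For one ion per supercell, with the
configurational average taken exactly, Appendix~\ref{app:Ty} gives
\begin{equation}
\label{eq:Ty}
T_{\rm Ty}=C\bar z-\frac{C(\Delta^2+Q)}{\bar z}+O(\sigma^2)\;.
\end{equation}
Therefore
\begin{equation}
T^*-T_{\rm Ty}=\frac{2C\Delta^2-Q/4}{\bar z}+O(\sigma^2)\;.
\end{equation}
Both terms are of order $\sigma$ in the disordered case, so Result 2
resolves them. The term $-Q/4\bar z$ is a quantum correction that the
decoupling misses. Its counterpart for perfect lattices is known from
expansions in the inverse interaction range\cite{Vaks68}. The term in
$\Delta^2$ is a pure disorder effect. It lowers $T_{\rm Ty}$ and raises
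$T^*$ by the same amount. Ions with a large exchange sum polarize more
strongly and so support the ordered state. A common magnetization for all
ions excludes this mechanism.

\section{Summary}
\label{sec:Summary}

We have treated the diluted quantum Heisenberg ferromagnet with power-law
exchange without any decoupling. For $0<\sigma\le1$ its spontaneous
magnetization is given by Eq.~\eqref{eq:sc}, with the error bound
\eqref{eq:main}. This holds for every spin, every temperature and every
occupation law with independent supercells.

For slowly decaying exchange the scheme gives the transition temperature
\eqref{eq:Tstar}. The leading disorder shift is a lattice sum whose sign
depends on the shape of the supercell. Disorder strictly raises $T_c$ for
the $\{2\times2\times2\}$ structure and for independent dilution. The
variance of the local exchange sum raises the transition temperature,
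contrary to the Tyablikov approximation.

Three limitations remain. The closed formulas require small $\sigma$; at
$\sigma=1$ we prove Result 1 but do not evaluate it. Between $T^*+\eta$
and the bound \eqref{eq:upper} we have not excluded a residual
magnetization smaller than every power of $\sigma$. In the disordered
supercell case that interval has a width of order one, and for independent
dilution it is wider. Finally, the proof needs a positive power-law tail,
so it does not cover damped or oscillating interactions.

\section{Appendix}

\subsection{Fluctuation bounds}
\label{app:LY}

Write each spin as $2S$ spins $\frac12$, called slots, projected on their
symmetric subspace. Then
\[
\SSS{i}{j}=\sum_{a\in i,\,b\in j}\left(\tfrac12P_{ab}-\tfrac14\right)\;,
\]
where $P_{ab}$ exchanges two slots. We use the Lee--Yang theorem in the
following form\cite{Asano70,Suzuki71}. Let $Y$ be a finite product of
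factors $1+qP_{ab}$ with $0\le q\le1$ and $e^{\lambda s_a^z}$ with
$\operatorname{Re}\lambda\ge0$. Then
$\Tr[Ye^{\sum_a\lambda_as_a^z}]\ne0$ when all
$\operatorname{Re}\lambda_a>0$. By the Trotter formula and Hurwitz's
theorem, $Y$ may also contain exponentials of ferromagnetic Hamiltonians.
It may contain the symmetric projectors too, since they are limits of such
exponentials.

We also need a fact from function theory. If $F$ is analytic with
$\operatorname{Re}F\ge0$ whenever all $\operatorname{Re}\lambda_k>0$, then
at the real point $\lambda_k=\lambda$,
\begin{equation}
\label{eq:SP}
\sum_k|\partial_kF|\le\operatorname{Re}F/\lambda\;.
\end{equation}
To see this, put
$\lambda_k=\lambda(1+\theta_k\zeta)/(1-\theta_k\zeta)$ with suitable
phases $\theta_k$. Then apply Carath\'eodory's inequality
$|dF/d\zeta|\le2\operatorname{Re}F$ at $\zeta=0$.

Place decoupled spins on the empty sites, which does not affect the ions.
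Let $H_0$ be the exchange part of the Hamiltonian, and put
\[
Z(\boldsymbol\lambda)=\Tr\left[e^{-\beta H_0}e^{\sum_k\lambda_kS_k^z}\right]\;.
\]
The total spin is conserved, so $\lambda_k=\beta h$ gives the Gibbs state.

As a function of $y=e^{\lambda_i}$, $Z$ is $y^{-S}$ times a polynomial. Its
leading coefficient does not vanish, by Hurwitz's theorem, and its $2S$
zeros $y_r$ satisfy $|y_r|\le1$. Thus
\[
\partial_i\ln Z=\frac12\sum_r\frac{y+y_r}{y-y_r}
\]
has nonnegative real part. Equation \eqref{eq:SP} gives
\[
\sum_j\left|\EW{S_i^zS_j^z}-\EW{S_i^z}\EW{S_j^z}\right|\le ST/h\;.
\]
The transverse correlations are nonnegative, because $e^{-\beta H}$ and
$S^\pm$ have nonnegative matrix elements in the $S^z$ basis. The relation
$[H,S^-_{\rm tot}]=hS^-_{\rm tot}$ fixes their sum:
\[
\sum_j\EW{S_i^xS_j^x+S_i^yS_j^y}=\EW{S_i^z}\coth\frac{\beta h}2\;.
\]
Since $\coth(\beta h/2)\le1+2T/h$, Eq.~\eqref{eq:cova} follows.

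Next, insert $1+qP_{ab}$ into $Z(\boldsymbol\lambda)$ at imaginary time
$\tau$. The result is nonzero for all $q\in[0,1]$. Hence
$V=1+\EW{P_{ab}(\tau)}_{\boldsymbol\lambda}$ avoids $(-\infty,0]$, and
$\sqrt V$ has positive real part. At $\lambda_k=\beta h$ we have
$0<V\le2$, so Eq.~\eqref{eq:SP} gives $\sum_k|\partial_kV|\le4/\beta h$.
For the coupling $J_{ij}=J_{ji}$ of one pair,
\[
\frac{\partial\ln Z}{\partial J_{ij}}
=2S^2\int_0^\beta\left(2\EW{P_{ab}(\tau)}_{\boldsymbol\lambda}-1\right)d\tau\;.
\]
Differentiating with respect to $\lambda_k$, we obtain
\begin{equation}
\sum_k\left|\frac{\partial\EW{S_k^z}}{\partial J_{ij}}\right|
\le\frac{16S^2}{h}\;.
\end{equation}

A change of the occupation of one supercell changes the couplings by at
most $v\hat J$ in total. Interpolating linearly keeps them ferromagnetic.
The resulting changes of the $f_k$ therefore satisfy
\[
\sum_k|\delta f_k|\le\Omega=v\left(S+16S^2\hat J/h\right)\;.
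\]
Reveal the supercells one at a time, and let $d_\nu f_k$ be the martingale
differences of $f_k$. Independence gives $\sum_k|d_\nu f_k|\le\Omega$, and
$\operatorname{Cov}(f_i,f_j)=\sum_\nu\E[d_\nu f_i\,d_\nu f_j]$. Summing
over $i$ and $j$ proves Eq.~\eqref{eq:covb}.

\subsection{Upper bound on the Curie temperature}
\label{app:cavity}

For a finite set $\Lambda$ of ions in zero field, put
$\Gamma_\Lambda(i)=\sum_{j\in\Lambda}\EW{S_i^zS_j^z}$. Write
$z=z_{\max}$, which is of order $1/\sigma$, and assume $\beta Cz\le1$. We
bound $\Gamma$ by removing one ion at a time, as in Fisher's argument for
the Ising model\cite{Fisher67}. In this subsection $\E$ refers to the loop
measure, with the positions of the ions fixed.

We use the loop representation\cite{Toth93,Nachtergaele94}. On each pair
of slots of ions $i$ and $j$, exchanges occur at Poisson rate $J_{ij}$
during the time $[0,\beta)$. At time $\beta$ the slots of each ion are
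permuted uniformly. The slot lines close into loops, and each loop has
weight 2. The correlation $4\EW{S_i^zS_j^z}$ is the expected number of
pairs, formed by one slot of $i$ and one of $j$, that lie on a common loop
at time zero.

Fix $i$ and a loop configuration of $\Lambda\setminus\{i\}$. A loop
$\gamma$ has $X_\gamma$ slots at time zero and spends a total time
$t_{\gamma j}$ on ion $j$. Define its contact with $i$ by
\[
y_\gamma=S\sum_jJ_{ij}t_{\gamma j}\;.
\]
The sum $\sum_\gamma y_\gamma$ is not random, and it is at most
$S^2\beta z\le3$. With
$\Gamma_*=\max_j\Gamma_{\Lambda\setminus\{i\}}(j)$, conservation of the
total spin gives
\begin{equation}
\label{eq:Xy}
\E\sum_\gamma X_\gamma y_\gamma
=4S\beta\sum_jJ_{ij}\Gamma_{\Lambda\setminus\{i\}}(j)
\le2S\beta z\,\Gamma_*\;.
\end{equation}

Now add the exchanges with $i$, of which $\nu_\gamma$ fall on $\gamma$.
The first one on each loop merges two loops and halves the weight. Every
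further one halves or doubles the weight. Absorb a factor $\frac12$ per
exchange into the Poisson law. The $\nu_\gamma$ then become independent
Poisson variables with means $y_\gamma$, and the remaining weight lies
between 1 and
\[
W=\prod_\gamma4^{\max(\nu_\gamma-1,0)}\;.
\]
In particular, the normalization is at least 1.

The term $j=i$ of $\Gamma_\Lambda(i)$ equals $C$. For the other terms,
consider first the event $W=1$. A loop with $\nu_\gamma=1$ is then attached
to one cycle of the isolated ion $i$. That cycle has $2C/S$ slots on
average, as follows from $\EW{(S_i^z)^2}=C$. This event contributes at most
\[
\frac{C}{2S}\,\E\sum_\gamma X_\gamma y_\gamma\le\beta Cz\,\Gamma_*\;.
\]

On the complementary event $W\le\frac43(W-1)$, and at most $2S$ slots of
$i$ are involved. Put $\psi(y)=(e^{3y}-e^{-y})/4$ and
$\phi(y)=\psi(y)+e^{-y}=1+O(y^2)$. The Poisson average of
$(W-1)\mathbf 1_{\nu_\gamma\ge1}$ is
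\[
\phi(y_\gamma)-1
+\psi(y_\gamma)\Bigl[\prod_{\gamma'\ne\gamma}\phi(y_{\gamma'})-1\Bigr]\;.
\]
Since $\sum y_\gamma\le3$, this event contributes at most
\begin{equation}
\label{eq:rest}
A\,\E\sum_\gamma X_\gamma
\Bigl(y_\gamma^2+y_\gamma\sum_{\gamma'}y_{\gamma'}^2\Bigr)\;.
\end{equation}

To estimate it, apply the fields $h_j=2sSJ_{ij}$ to
$\Lambda\setminus\{i\}$. The total magnetization is
\[
\frac{\E\sum_\gamma X_\gamma\sinh(sy_\gamma)
\prod_{\gamma'\ne\gamma}\cosh(sy_{\gamma'})}
{2\,\E\prod_\gamma\cosh(sy_\gamma)}\;.
\]
This function of $s$ is odd and meromorphic. By Appendix~\ref{app:LY} it
has nonnegative real part for $\operatorname{Re}s>0$. It therefore has the
form \eqref{eq:rep}, up to a linear term, and its coefficient of $s^3$ is
not positive. With $q=\E\sum_\gamma y_\gamma^2$, this implies
\begin{equation}
\label{eq:three}
\E\sum_\gamma X_\gamma y_\gamma\sum_{\gamma'}y_{\gamma'}^2
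\le3q\,\E\sum_\gamma X_\gamma y_\gamma\;.
\end{equation}

Split $y=y^{\rm n}+y^{\rm f}$ into the contributions of ions within and
beyond a distance $L$ from $i$. Equation \eqref{eq:three} also holds for
$y^{\rm f}$ alone, with $q_{\rm f}=\E\sum(y^{\rm f})^2$. With $w$ as in
Eq.~\eqref{eq:w}, we have $\sum y^{\rm n}\le Aw$ and
$y^{\rm f}_\gamma\le S\beta L^{-3}X_\gamma$. Together with
Eq.~\eqref{eq:Xy} and its analog for $y^{\rm n}$, these give
\begin{gather*}
q\le Aw^2+2q_{\rm f}\;,\qquad q_{\rm f}\le AL^{-3}\Gamma_*\;,\\
\E\sum X(y^{\rm n})^2\le Aw^2\Gamma_*\;.
\end{gather*}
The Cauchy--Schwarz inequality and Eq.~\eqref{eq:three} give
\[
\E\sum X(y^{\rm f})^2\le\sqrt{3q_{\rm f}}\;\E\sum Xy^{\rm f}
\le A\sqrt{q_{\rm f}}\,\Gamma_*\;.
\]
Inserting these bounds into Eq.~\eqref{eq:rest}, we arrive at
\begin{equation}
\Gamma_\Lambda(i)\le C+\Gamma_*
\left[\beta Cz+A\left(w^2+q_{\rm f}+\sqrt{q_{\rm f}}\right)\right]\;.
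\end{equation}

Choose $L=\sigma^{-2}$ and suppose $\Gamma_*\le\sigma^{-2}$. Then
$\sqrt{q_{\rm f}}\le A\sigma^2$ and $w^2\le A\sigma^2|\ln\sigma|^2$. If
\[
\beta Cz\le1-A'\sigma^2|\ln\sigma|^2
\]
with $A'$ large enough, it follows that
$\Gamma_\Lambda(i)\le\sigma^{-2}$. A single ion has $\Gamma=C$, so
induction on the number of ions proves this bound for every $\Lambda$. The
susceptibility is then bounded uniformly in the volume.
Equation \eqref{eq:rep} gives $\mu(h)\le\beta\sigma^{-2}h$, and so $M=0$.
This proves Eq.~\eqref{eq:upper}.

\subsection{Expansion of the Tyablikov temperature}
\label{app:Ty}

With one ion per supercell, $z_i=\bar z+O(1)$ uniformly in the
configuration. Let $\mathsf z$ be the diagonal matrix of the $z_i$.
Iterating the resolvent identity gives
\[
G_{ii}=\frac1{z_i}\sum_{n=0}^3\left[(\mathsf z^{-1}K)^n\right]_{ii}
+\xi^{T}G\,\xi\;,
\]
where $\xi=(K\mathsf z^{-1})^2e_i$ and $e_i$ is the unit vector at ion
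$i$. The term $n=1$ vanishes and the term $n=3$ is $O(\sigma^3)/\bar z$.
The terms $n=0$ and $n=2$ average to
\[
\frac1{\bar z}\left[1+\frac{\Delta^2+Q}{\bar z^2}+O(\sigma^3)\right]\;.
\]

Label the ions by their supercells. The entries of $K$ then lie between
constant multiples of those of the ordered case. Hence
$G\le AG^{\rm ord}$ as quadratic forms, and $0\le\xi\le A\xi^{\rm ord}$
entrywise. Since $G^{\rm ord}$ has nonnegative entries,
\[
\xi^TG\,\xi\le\frac A{\bar z}\int d^3k\,
\frac{\hat\pi(\mathbf k)^4}{1-\hat\pi(\mathbf k)}\;,
\]
where $\hat\pi$ is the Fourier transform of $K^{\rm ord}/z^{\rm ord}$. The
bonds between adjacent supercells give $1-\hat\pi\ge c\sigma k^2$. The
Hausdorff--Young inequality gives $\|\hat\pi\|_{16}\le A\sigma$. As
$k^{-2}$ belongs to $L^{4/3}$ on the Brillouin zone, H\"older's inequality
bounds the integral by $A\sigma^3$. Inverting $\overline{G_{ii}}$ now
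yields Eq.~\eqref{eq:Ty}.

\end{document}
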